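\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RD}{\mathcal{RD}}

\begin{document}

\title{A Random Variable Splitting Lemma With Applications to Refinement Layers in Multiple Description Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Chen, Zhao, Cuff, and Permuter showed that the last refinement layer can be deleted from the El Gamal-Cover (EGC) and Venkataramani-Kramer-Goyal (VKG) inner bounds for multiple description coding. We give a simpler proof. A refinement variable is written as the entry of a random table at a random address, and the table and the coordinates of the address are handed to different descriptions. An incomplete set of these pieces reveals almost nothing, so a single substitution respects all the rate constraints. No vertex of a rate region is computed and no time sharing is used. The proof also gives a stronger result: every refinement layer can be deleted, and the VKG region for $L$ descriptions is attained with one common and $L$ private auxiliary random variables.
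\end{abstract}

\begin{IEEEkeywords}
Functional representation, multiple description coding, rate-distortion region, refinement layer, secret sharing.
\end{IEEEkeywords}

\section{Introduction}

The classical inner bounds for multiple description coding are built from layers of auxiliary random variables. The El Gamal-Cover (EGC) region \cite{EGC82} for two descriptions has a base layer, with one variable per description, and a refinement layer, which is decoded only when both descriptions arrive. Omitting the refinement layer gives the EGC* region, and adding a common layer to the latter gives the Zhang-Berger (ZB) region \cite{ZB87}. The Venkataramani-Kramer-Goyal (VKG) region \cite{VKG03} for $L$ descriptions has a common layer, a base layer, and a refinement variable for every set of two or more descriptions.

Wang, Chen, Zhao, Cuff, and Permuter \cite[Theorems 1 and 2]{WCZCP} proved that the refinement variable of the full set is redundant in both the EGC region and the VKG region; see also \cite{ZCP09}. Later papers quote this result \cite{VAR15,BCL26}, and we know of no other method of proving it. The argument in \cite{WCZCP} shows that the VKG rate constraints define a contra-polymatroid, lists its $L!$ vertices using \cite{Edmonds70}, and expands the last coordinate of each vertex into mutual informations. It then moves the refinement variable into the last description and time-shares among the vertices.

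The vertices enter because a description that receives the whole refinement variable may be charged for it in every rate constraint that involves that description. We avoid this by dividing the variable among the descriptions as one would divide a secret. Throughout, random variables take values in finite sets, and $\cI_k=\{1,\dots,k\}$, with $\cI_0=\emptyset$.

\begin{lemma}\label{le:split}
Given a pair of random variables $(V,W)$, an integer $r\geq1$, and $\epsilon>0$, one can construct random variables $Z_1,\dots,Z_r$, jointly distributed with $(V,W)$, such that
\begin{enumerate}
\item $V,Z_1,\dots,Z_r$ are mutually independent;
\item $W$ is a function of $(V,Z_1,\dots,Z_r)$;
\item for every proper subset $\cS$ of $\cI_r$, the quantity $I(V,W;\{Z_i\}_{i\in\cS})$ is at most $\epsilon$, and it is zero if $r\notin\cS$.
\end{enumerate}
\end{lemma}

Appendix \ref{app:split} contains the short proof. Informally, $Z_r$ is a large table of samples of $W$, and $Z_1,\dots,Z_{r-1}$ are the coordinates of an address in it. The address is useless without the table, and the table is almost useless without the whole address.

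The case $r=1$ is the functional representation lemma \cite{HP79,WM85}, \cite[Lemma 1]{WCZCP}, without a cardinality bound, and the table is then a Shannon strategy \cite{Shannon58}. The idea of absorbing such a representation into the base layer is due to \cite{WCZCP,ZCP09}. Property 3) is modeled on secret sharing \cite{Shamir79}, and its proof is a one-letter instance of soft covering \cite{Wyner75}. A different kind of splitting is used in \cite{CTBH05} to reach points between the corners of the EGC region. Our contribution is to let the descriptions share each refinement variable, so that the rate constraints can be compared directly.

Section \ref{sec:two} treats the EGC region, where the comparison takes three lines. Section \ref{sec:many} treats the VKG region and removes all of its refinement layers at once. Section \ref{sec:conclusion} discusses the limits of the method. No result of \cite{WCZCP} is used in the proofs.

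\section{Applications to two descriptions}\label{sec:two}

Fix a source variable $X$ on $\mathcal{X}$, a finite reconstruction alphabet $\hat{\mathcal{X}}$, and a distortion measure $d:\mathcal{X}\times\hat{\mathcal{X}}\to[0,\infty)$. We only compare single-letter regions, so the operational coding problem plays no role. For a set $\cK$ of descriptions, write $R_{\cK}=\sum_{k\in\cK}R_k$ and $U_{\cK}=\{U_k\}_{k\in\cK}$.

Consider the quintuples $(R_1,R_2,D_{\{1\}},D_{\{2\}},D_{\{1,2\}})$ that satisfy
\begin{align}
&R_k\geq I(X;X_{\{k\}}),\quad k=1,2,\nonumber\\
&R_1+R_2\geq I(X;X_{\{1\}},X_{\{2\}},X_{\{1,2\}})+I(X_{\{1\}};X_{\{2\}}),\label{eq:EGC}\\
&D_{\cK}\geq\mathbb{E}[d(X,X_{\cK})],\quad\emptyset\neq\cK\subseteq\{1,2\},\nonumber
\end{align}
for some $\hat{\mathcal{X}}$-valued random variables $X_{\{1\}},X_{\{2\}},X_{\{1,2\}}$. Their closed convex hull is the EGC region $\RD_{\text{EGC}}$. The EGC* region $\RD_{\text{EGC*}}$ is defined in the same way from the conditions
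\begin{align}
&R_k\geq I(X;U_k),\quad k=1,2,\nonumber\\
&R_1+R_2\geq I(X;U_1,U_2)+I(U_1;U_2),\label{eq:EGC*}\\
&D_{\cK}\geq\mathbb{E}[d(X,\phi_{\cK}(U_{\cK}))],\quad\emptyset\neq\cK\subseteq\{1,2\},\nonumber
\end{align}
in which the random variables $U_1,U_2$ and the functions $\phi_{\cK}$ are arbitrary.

\begin{theorem}[{\cite[Theorem 1]{WCZCP}}]\label{th:EGC}
The regions $\RD_{\text{EGC}}$ and $\RD_{\text{EGC*}}$ coincide.
\end{theorem}
\begin{IEEEproof}
By data processing, (\ref{eq:EGC*}) implies (\ref{eq:EGC}) with $X_{\cK}=\phi_{\cK}(U_{\cK})$.

Conversely, suppose that (\ref{eq:EGC}) holds. Apply Lemma \ref{le:split} with $r=2$ to $V=(X_{\{1\}},X_{\{2\}})$ and $W=X_{\{1,2\}}$. Attach $Z_1,Z_2$ to the source through the Markov chain $X-(V,W)-(Z_1,Z_2)$, and put $U_k=(X_{\{k\}},Z_k)$. Each $X_{\cK}$ is then a function of $U_{\cK}$, so the distortions are unchanged. Properties 1), 2), and 3), respectively, together with the Markov chain, give
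\begin{align*}
I(U_1;U_2)&=I(X_{\{1\}};X_{\{2\}}),\\
I(X;U_1,U_2)&=I(X;V,W,Z_1,Z_2)=I(X;V,W),\\
I(X;U_k)&\leq I(X;X_{\{k\}})+I(X,V,W;Z_k)\leq I(X;X_{\{k\}})+\epsilon.
\end{align*}
Thus (\ref{eq:EGC*}) holds with rates $(R_1+\epsilon,R_2+\epsilon)$. Let $\epsilon\to0$ and recall that $\RD_{\text{EGC*}}$ is closed and convex.
\end{IEEEproof}

{\em Remark}: The same pair $(U_1,U_2)$ serves every rate pair allowed by (\ref{eq:EGC}). The proof in \cite{WCZCP} builds one pair for each of the two corner points and mixes them.

\section{Applications to $L$ descriptions}\label{sec:many}

Let $L\geq2$. The VKG region involves an auxiliary random variable $X_{\cA}$ for each $\cA\subseteq\cI_L$. The common variable is $X_{\emptyset}$, and the refinement variables are those with $|\cA|\geq2$. Write
\begin{align*}
X_{(2^{\cK})}=\{X_{\cA}:\cA\subseteq\cK\},\qquad V_{\cA}=\{X_{\mathcal{B}}:\mathcal{B}\subsetneq\cA\},
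\end{align*}
and set
\begin{align}
\psi(\cK)=|\cK|I(X;X_{\emptyset})+\sum_{\emptyset\neq\cA\subseteq\cK}H(X_{\cA}|V_{\cA})-H(X_{(2^{\cK})}|X,X_{\emptyset}).\label{eq:psi}
\end{align}
This is the function $\psi$ of \cite{WCZCP}, rewritten by means of $H(X_{\emptyset})-H(X_{\emptyset}|X)=I(X;X_{\emptyset})$. A tuple of rates $R_k$ and distortions $D_{\cK}$ belongs to $\RD_{\text{VKG}}$ if, for some auxiliary random variables and some functions $\phi_{\cK}$,
\begin{align}
R_{\cK}\geq\psi(\cK),\qquad D_{\cK}\geq\mathbb{E}[d(X,\phi_{\cK}(X_{(2^{\cK})}))],\qquad\emptyset\neq\cK\subseteq\cI_L.\label{eq:VKG}
\end{align}
No closure or convex hull is taken. The distortion measure may depend on $\cK$ without affecting anything below.

Requiring $X_{\cI_L}$ to be constant defines the region $\RD_{\text{VKG*}}$ of \cite{WCZCP}. Requiring \emph{all} refinement variables to be constant defines a region that we call $\RD_{\text{base}}$. If $U_k$ denotes the variable of the set $\{k\}$, its conditions are, for all nonempty $\cK\subseteq\cI_L$,
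\begin{align}
R_{\cK}&\geq|\cK|I(X;X_{\emptyset})+\sum_{k\in\cK}H(U_k|X_{\emptyset})-H(U_{\cK}|X,X_{\emptyset}),\label{eq:baseR}\\
D_{\cK}&\geq\mathbb{E}[d(X,\phi_{\cK}(X_{\emptyset},U_{\cK}))].\label{eq:baseD}
\end{align}

\begin{theorem}\label{th:VKG}
$\RD_{\text{VKG}}=\RD_{\text{VKG*}}=\RD_{\text{base}}$. More precisely, a tuple that satisfies (\ref{eq:VKG}) also satisfies (\ref{eq:baseR}) and (\ref{eq:baseD}) with the same $X_{\emptyset}$ and with suitable $U_1,\dots,U_L$ and reconstruction functions.
\end{theorem}
\begin{IEEEproof}
Split each $X_{\cA}$ among the descriptions in $\cA$, as carried out in Appendix \ref{app:VKG}.
\end{IEEEproof}

The first equality is \cite[Theorem 2]{WCZCP}. We have not seen the second one stated before. Its closest precedent is \cite[Theorem 3]{WCZCP}, where the refinement variables are eliminated one after another for certain weighted sum rates, under individual and hierarchical distortion constraints.

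\begin{corollary}\label{cor:two}
For $L=2$, the VKG region equals the ZB region. Also, conditions (\ref{eq:EGC}) and (\ref{eq:EGC*}) describe the same set of quintuples even before closed convex hulls are taken.
\end{corollary}
\begin{IEEEproof}
For $L=2$, (\ref{eq:baseR}) and (\ref{eq:baseD}) are the conditions that define the ZB region. If in addition $X_{\emptyset}$ is constant, they reduce to (\ref{eq:EGC*}), while (\ref{eq:EGC}) is an instance of (\ref{eq:VKG}). So Theorem \ref{th:VKG} leads from (\ref{eq:EGC}) to (\ref{eq:EGC*}). The reverse implication was noted in the proof of Theorem \ref{th:EGC}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

We have removed the refinement layers from the EGC and VKG regions using only the law of large numbers and the basic entropy inequalities. The price is alphabet size. The table grows as $\epsilon\to0$, so the construction does not yield the cardinality bounds that \cite{WCZCP} obtains as a by-product. Also, Theorem \ref{th:VKG} concerns the VKG region only. It makes no claim about the larger regions of \cite{VAR15,SP16}, which use further shared messages or binning.

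One cannot in general take $\epsilon=0$ in Lemma \ref{le:split}. Suppose that one could for $r=2$, constant $V$, and binary $W$. The distributions of $Z_1$ and $Z_2$ would then be equalizing strategies in the finite zero-sum game with payoff $W\in\{0,1\}$. Hence $\mathbb{P}(W=1)$ would be the value of that game, which is rational. This is why Appendix \ref{app:VKG} ends with a short step for the rate constraints that hold with equality. That step can be omitted if one only wants the closures of the regions to agree.

\appendices

\section{Proof of Lemma \ref{le:split}}\label{app:split}

Fix an integer $m$. Let $Z_1,\dots,Z_{r-1}$ be uniform on $\cI_m$. Let $Z_r$ be a table with independent entries
\begin{align*}
Z_r(v,n_1,\dots,n_{r-1})\sim p_{W|V}(\cdot|v),
\end{align*}
where $v$ runs over the support of $V$ and each $n_i$ runs over $\cI_m$. Take $V,Z_1,\dots,Z_r$ mutually independent, and realize $W$ as
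\begin{align*}
W=Z_r(V,Z_1,\dots,Z_{r-1}).
\end{align*}
Properties 1) and 2) hold by construction. Given $(V,Z_1,\dots,Z_{r-1})$, the distribution of $W$ is $p_{W|V}(\cdot|V)$. Hence $(V,W)$ has the prescribed distribution and is independent of $(Z_1,\dots,Z_{r-1})$. This proves 3) when $r\notin\cS$.

For the rest of 3) it is enough to take $\cS=\cI_r-\{i\}$ with $i<r$. Write $Z_{\cS}=\{Z_j\}_{j\in\cS}$. Given $V=v$ and $Z_{\cS}$, the variable $W$ is chosen uniformly from $m$ entries of the table. Thus $H(W|V=v,Z_{\cS})$ is the expected entropy of the empirical distribution of $m$ independent samples from $p_{W|V}(\cdot|v)$. Entropy on a finite alphabet is bounded and continuous, so by the law of large numbers this tends to $H(W|V=v)$ as $m\to\infty$. Consequently
\begin{align*}
I(V,W;Z_{\cS})=H(W|V)-H(W|V,Z_{\cS})\leq\epsilon
\end{align*}
for large $m$. \hfill\IEEEQED

\section{Proof of Theorem \ref{th:VKG}}\label{app:VKG}

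By definition $\RD_{\text{base}}\subseteq\RD_{\text{VKG*}}\subseteq\RD_{\text{VKG}}$, so only the second sentence of the theorem needs proof. Fix a tuple, auxiliary random variables, and functions that satisfy (\ref{eq:VKG}).

Call $\cK$ \emph{tight} if $R_{\cK}=\psi(\cK)$. The empty set is tight. Choose a maximal chain of tight sets $\emptyset=\cK_0\subsetneq\dots\subsetneq\cK_t$, and number the descriptions so that every $\cK_i$ is among $\cI_0,\dots,\cI_L$. Choose $\epsilon>0$ so that $R_{\cK}\geq\psi(\cK)+2^L\epsilon$ whenever $\cK$ is not tight. Below, $\cA$ ranges over the nonempty subsets of $\cI_L$.

\emph{Step 1: The substitution.} For each $\cA$, apply Lemma \ref{le:split} to $(V_{\cA},X_{\cA})$ with $r=|\cA|$. Label the pieces $Z_{\cA,k}$, $k\in\cA$, in increasing order of $k$, so that the table has the label $\max\cA$. Let $\Omega=(X,X_{(2^{\cI_L})})$. Given $\Omega$, generate the tuples $\{Z_{\cA,k}\}_{k\in\cA}$ independently for different $\cA$, each from its conditional distribution given $(V_{\cA},X_{\cA})$. Put
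\begin{align*}
U_k=\{Z_{\cA,k}:\cA\ni k\}.
\end{align*}
By property 2) and induction on $|\cA|$, the pair $(X_{\emptyset},U_{\cK})$ determines $X_{\cA}$ for every $\cA\subseteq\cK$. Every original reconstruction is therefore still available, which gives (\ref{eq:baseD}).

The right side of (\ref{eq:baseR}) is at most
\begin{align*}
\chi(\cK)=|\cK|I(X;X_{\emptyset})+\sum_{k\in\cK}\sum_{\cA\ni k}H(Z_{\cA,k})-H(U_{\cK}|X,X_{\emptyset}),
\end{align*}
so it remains to show that $\chi(\cK)\leq R_{\cK}$ for all $\cK$.

\emph{Step 2: Comparison of $\chi$ with $\psi$.} Fix $\cK$, and let $Y_{\cA}=\{Z_{\cA,k}\}_{k\in\cA\cap\cK}$ be the pieces of $X_{\cA}$ held by $\cK$. By property 1), the double sum in $\chi(\cK)$ equals $\sum_{\cA}H(Y_{\cA})$. By Step 1,
\begin{align}
H(U_{\cK}|X,X_{\emptyset})-H(X_{(2^{\cK})}|X,X_{\emptyset})=H(U_{\cK}|X,X_{(2^{\cK})})\geq H(U_{\cK}|\Omega)=\sum_{\cA}H(Y_{\cA}|V_{\cA},X_{\cA}).\label{eq:cond}
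\end{align}
If $\cA\subseteq\cK$, properties 1) and 2) give $I(Y_{\cA};V_{\cA},X_{\cA})=H(X_{\cA}|V_{\cA})$. Substituting these facts into $\chi(\cK)$ and comparing with (\ref{eq:psi}), we obtain
\begin{align}
\chi(\cK)\leq\psi(\cK)+\sum_{\cA\not\subseteq\cK}I(Y_{\cA};V_{\cA},X_{\cA})\leq\psi(\cK)+2^L\epsilon,\label{eq:compare}
\end{align}
where the last inequality is property 3).

Now let $\cK$ be one of $\cI_0,\dots,\cI_L$. For $\cA\not\subseteq\cK$ we have $\max\cA\notin\cK$, so $Y_{\cA}$ is independent of $(V_{\cA},X_{\cA})$ by property 3). The sum in (\ref{eq:compare}) therefore vanishes. Moreover, the conditional distribution of $U_{\cK}$ given $\Omega$ depends only on $X_{(2^{\cK})}$, so equality holds in (\ref{eq:cond}). Hence $\chi(\cK)=\psi(\cK)$ for these sets.

\emph{Step 3: The tight constraints.} Let $g(\cK)=R_{\cK}-\chi(\cK)$. By Step 2, $g(\cK_i)=0$ for all $i$, and $g(\cK)\geq0$ if $\cK$ is not tight. Since the chain is maximal, a set that is comparable with every $\cK_i$ is either in the chain or not tight, so $g$ is nonnegative on such a set. Also, $g$ is submodular, being an additive set function plus $H(U_{\cK}|X,X_{\emptyset})$.

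We finish by uncrossing, a standard device for submodular functions (cf.\ \cite{Edmonds70}). We show by downward induction on $i$ that $g(\cK)\geq0$ whenever $\cK\supseteq\cK_i$. For $i=t$, the set $\cK$ is comparable with the whole chain. For $i<t$,
\begin{align*}
g(\cK)=g(\cK)+g(\cK_{i+1})\geq g(\cK\cap\cK_{i+1})+g(\cK\cup\cK_{i+1})\geq0,
\end{align*}
because the intersection lies between $\cK_i$ and $\cK_{i+1}$, and the induction hypothesis applies to the union. The case $i=0$ gives $\chi(\cK)\leq R_{\cK}$ for every $\cK$. \hfill\IEEEQED

\end{document}
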